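\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\sg}{\mathfrak{s}} \nc{\rg}{\mathfrak{r}} \nc{\ngo}{\mathfrak{n}}
\nc{\mg}{\mathfrak{m}} \nc{\ag}{\mathfrak{a}} \nc{\hg}{\mathfrak{h}}
\nc{\ug}{\mathfrak{u}} \nc{\vg}{\mathfrak{v}} \nc{\wg}{\mathfrak{w}}
\nc{\qg}{\mathfrak{q}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}}
\nc{\aca}{\mathcal{A}} \nc{\cca}{\mathcal{C}} \nc{\mca}{\mathcal{M}}
\nc{\nca}{\mathcal{N}} \nc{\sca}{\mathcal{S}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\nc{\im}{\mathtt{i}} \nc{\vp}{\varphi} \nc{\lb}{[\cdot,\cdot]}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Ric}{\operatorname{Ric}} \nc{\Rc}{\operatorname{Rc}}
\nc{\Rm}{\operatorname{Rm}} \nc{\vol}{\operatorname{vol}}
\nc{\Rea}{\operatorname{Re}} \nc{\Ima}{\operatorname{Im}}
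\nc{\Diag}{\operatorname{Diag}} \nc{\Ker}{\operatorname{Ker}}
\nc{\End}{\operatorname{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Homogeneous symplectic curvature flow]{The existence time of the homogeneous symplectic curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Streets-Tian conjecture on the existence time of the symplectic curvature flow for all compact locally homogeneous almost-K\"ahler manifolds. More generally, an invariant solution on a homogeneous space of a unimodular Lie group exists until its volume form vanishes. Finite-time singularities are of type I, and immortal solutions have bounded curvature. In particular, every invariant solution on a solvmanifold is immortal, and on a nilmanifold it is of type III. A Chern-Ricci flat shrinking soliton shows that unimodularity cannot be omitted.
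\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The time at which the K\"ahler-Ricci flow on a compact manifold becomes singular can be read off from cohomology (see \cite{TZ}). In \cite{ST}, Streets and Tian extended this flow to almost-K\"ahler manifolds $(M^{2n},\omega,g,J)$ by means of the {\it symplectic curvature flow} (SCF for short),
\begin{equation}\label{SCF}
\left\{\begin{array}{l}
\frac{\partial}{\partial t}\omega=-2p, \\[4pt]
\frac{\partial}{\partial t} g=-2p^c(\cdot,J\cdot)-2\Rc^{ac},
\end{array}\right.
\end{equation}
where $p^c$ is the $J$-invariant part of the Chern-Ricci form $p$ and $\Rc^{ac}$ is the anti-$J$-invariant part of the Ricci tensor. They conjectured (see \cite[Section 10]{ST}) that, for $M$ compact, the maximal existence time $T_+$ is the first time at which
$$
[\omega(t)]=[\omega_0]-4\pi t\,c_1(M,\omega_0)
$$
leaves the cone $\cca$ of classes represented by symplectic forms.

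On a Lie group, \eqref{SCF} is an ODE. Using the bracket flow, Lauret proved a regularity theorem for a general class of curvature flows \cite[Theorem 1.2]{L2}, later extended to homogeneous spaces in \cite{L3}. For the SCF it says that
\begin{equation}\label{lauret}
T_+<\infty \quad\Longrightarrow\quad \int_0^{T_+}|P+\Ric^{ac}|\,dt=\infty,
\end{equation}
where $p=\omega(P\cdot,\cdot)$. When $p\equiv 0$ on a unimodular group the scalar curvature is monotone, and he deduced the conjecture for such solutions on solvmanifolds \cite[Section 9.1]{L2}, following an argument of Lafuente \cite{Lf}. Immortality has also been verified in explicit families of examples \cite{Pk,L2} and in a class of almost abelian groups \cite{LW}. A scalar curvature argument works as well for the generalized Ricci flow on all solvable groups \cite{FLS}. For the SCF with $p\neq0$ no such monotonicity is known, and to our knowledge the conjecture was open even for invariant structures on nilmanifolds.

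Our aim in this paper is to settle the locally homogeneous case. We make no claim about solutions which are not locally homogeneous.

\subsection*{Regularity}
Our main result replaces the integrand in \eqref{lauret} by the Chern scalar curvature, and determines both the singular time and the blow-up rate.

\begin{theorem}\label{main}
Let $G$ be a connected unimodular Lie group, $K$ a compact subgroup, and $(\omega(t),g(t))$, $t\in[0,T_+)$, a maximal $G$-invariant SCF-solution on $G/K$. The eigenvalues $p_1,\dots,p_{2n}$ of $P(0)$ are real. If $p_+$ is the largest one, then
$$
T_+=\left\{\begin{array}{ll} \infty, & p_+\leq 0, \\ 1/(2p_+), & p_+>0, \end{array}\right.
\qquad \omega(t)^n=\prod_{i}(1-2tp_i)^{1/2}\,\omega_0^n.
$$
\begin{itemize}
\item[(i)] If $T_+<\infty$, then $\int_0^{T_+}\tr{P}\,dt=\infty$, and there are $c,C>0$ such that $c\leq (T_+-t)|\Rm|\leq C$ for $t$ close to $T_+$.
\item[(ii)] If $T_+=\infty$, then $|\Rm|$ is bounded on $[0,\infty)$.
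\end{itemize}
\end{theorem}

The formula for $T_+$ is the one obtained in \cite[Section 8]{L2} for the Chern-Ricci flow, where it comes from solving the equation explicitly.

We call an almost-K\"ahler manifold {\it locally homogeneous} if the automorphism group of its universal cover is transitive. This includes any quotient of a left-invariant structure on a Lie group, unimodular or not.

\begin{corollary}\label{conj}
The Streets-Tian conjecture holds for every compact locally homogeneous almost-K\"ahler manifold. The time $T_+$ is the first positive zero of the polynomial $\int_M([\omega_0]-4\pi tc_1)^n$, or $\infty$ if there is none.
\end{corollary}

\subsection*{Lie groups}
A unimodular symplectic Lie algebra is solvable (see \cite{Chu}). Its {\it roots} are the weights $\chi_j:\ggo\to\CC$ of the adjoint representation.

\begin{theorem}\label{groups}
Every left-invariant SCF-solution on a unimodular Lie group is immortal. Moreover:
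\begin{itemize}
\item[(i)] If $\omega_0^{-1}(\Rea\chi_i,\Rea\chi_j)=0$ for all $i,j$ (e.g. if $\ggo$ is nilpotent), then $|\Rm|\leq C/t$ for all $t>0$, with $C$ depending only on $\ggo$.
\item[(ii)] Otherwise, the scalar curvature stays between two negative constants.
\end{itemize}
\end{theorem}

Finite-time singularities on a non-unimodular group were found in \cite{LW}; there the Chern scalar curvature blows up. In Example \ref{shrink} we give a finite-time singularity on a $16$-dimensional Lie group with $p\equiv0$ and $\omega(t)\equiv\omega_0$. Thus without unimodularity neither the volume nor $\tr P$ controls singularities.

\subsection*{Method}
The main new estimate (Theorem \ref{key}) says that the velocity of the metric has a sign when it is tested against any nonnegative filtration of the Lie algebra. It follows that the $\beta$-volume, introduced by B\"ohm and Lafuente \cite{BL1,BL2} on the basis of Lauret's stratification \cite{L1}, is monotone along the SCF. We use this in Section \ref{sec-anc} to rule out the ancient solutions which would model a singularity.

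To produce these models one has to deal with brackets which diverge while the geometry stays bounded, a phenomenon called algebraic collapse in \cite{BL1}. In Section \ref{sec-lim} we remove the divergent part by a modification in the spirit of Gordon and Wilson \cite{GW}, and average the equation. The gap theorem of \cite{BLS} is used only to bound the full curvature tensor.

\section{Some notation}\label{sec-not}

We follow \cite{L2}. Thus $\omega=g(J\cdot,\cdot)$, and for an operator $A$ we set
$$
A^c=\unm(A-JAJ),\qquad A^{ac}=\unm(A+JAJ),\qquad S(A)=\unm(A+A^t).
$$
The operator $P^c$ is symmetric and $P^{ac}$ is skew-symmetric. The metric evolves by $g'=-2q$, where $q=g(Q\cdot,\cdot)$ and $Q=P^c+\Ric^{ac}$. Norms are full tensor norms, $\{e_i\}$ is an orthonormal basis, and $R$ is the scalar curvature.

Let $D$ be the Levi-Civita connection and $\tau(X,Y,W)=g((D_XJ)Y,W)$. On an almost-K\"ahler manifold, $\tau$ has zero cyclic sum and is of type $(3,0)+(0,3)$; in particular $D_{JX}J=-JD_XJ$. We also have (see \cite{AD} and \cite[Sections 3 and 6]{ST})
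\begin{equation}\label{QRic}
Q=\Ric+\nca,\qquad g(\nca X,X)=\unm\sum_i|(D_{e_i}J)X|^2-\unc|D_XJ|^2,
\end{equation}
whose trace is $\tr P=R+\unc|DJ|^2$.

By a {\it pair} we mean a unimodular Lie algebra $\ggo=\kg\oplus\pg$, where the sum is orthogonal for the Killing form $B$, and $\kg$ is a subalgebra acting faithfully on $\pg$ by maps which are skew-symmetric for some inner product. Each $G/K$ in Theorem \ref{main} gives a pair, after dividing by the kernel of the action. The form $B$ is negative definite on $\kg$, and we use $-B$ to measure elements of $\kg$. We write $\rg$ for the radical and $\ngo$ for the nilradical, so that $[\ggo,\rg]\subset\ngo\subset\pg$.

Invariant tensors are $\kg$-invariant tensors on $\pg$; forms are extended by zero on $\kg$. By unimodularity, invariant vector fields are divergence free. Equivalently, invariant $(2n-1)$-forms are closed.

The Levi-Civita connection is encoded by $\Lambda:\ggo\to\End(\pg)$, where $\Lambda_X=\ad X|_\pg$ for $X\in\kg$ and
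\begin{equation}\label{koszul}
2g(\Lambda_XY,W)=g([X,Y],W)-g([Y,W],X)+g([W,X],Y)
\end{equation}
for $X,Y,W\in\pg$. The curvature is $[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}$, and $D_XJ=[\Lambda_X,J]$. The Chern connection corresponds to $\Lambda^c$, so
\begin{equation}\label{theta}
p(X,Y)=\theta([X,Y]),\qquad \theta(X)=-\unm\tr J\Lambda_X.
\end{equation}
Finally, by \cite[7.38]{Be},
\begin{equation}\label{ricci}
\Rc(X,X)=-\unm\sum_i|[X,e_i]_\pg|^2+\unc\sum_{i,j}g([e_i,e_j],X)^2-\unm B(X,X).
\end{equation}
Unless otherwise stated, $c$ and $C$ are positive constants depending only on the pair.

\section{Unimodular homogeneous spaces}\label{sec-uni}

We first determine the part of the evolution which is governed by cohomology.

\begin{lemma}\label{moser}
If $\omega$ is a closed invariant $2$-form and $\eta$ is an invariant $1$-form, then $(\omega+d\eta)^n=\omega^n$. If $\omega$ is symplectic, then $\omega+d\eta=\psi^*\omega$ for an inner automorphism $\psi$ of $\ggo$ fixing $\kg$ pointwise.
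\end{lemma}

\begin{proof}
The first claim holds because invariant $(2n-1)$-forms are closed. If $\omega$ is symplectic, then so is $\omega_s=\omega+s\,d\eta$ for all $s$. Write $\eta=\omega_s(Z_s,\cdot)$ with $Z_s\in\pg$. Then $Z_s$ centralizes $\kg$ and $d\eta=-\omega_s(\ad Z_s\,\cdot,\cdot)-\omega_s(\cdot,\ad Z_s\,\cdot)$, so $\psi$ is obtained by integrating $\ad Z_s$, as in Moser's argument.
\end{proof}

The next lemma is analogous to the splitting of compact homogeneous symplectic manifolds (see \cite{BGZ}).

\begin{lemma}\label{split}
Given an invariant symplectic form $\omega$, there is a Levi factor $\sg$ such that $\omega(\sg,\rg)=0$. Both $\kg$ and $\pg$ are the sums of their intersections with $\sg$ and $\rg$. Moreover, $\omega|_\sg=B(\xi,\lb)$ for some $\xi\in\sg$ whose centralizer in $\sg$ is $\kg\cap\sg$.
\end{lemma}

\begin{proof}
By \cite{Mo}, there is a Levi factor $\sg$ normalized by $\kg$. Thus $\kg\subset\sg\oplus\rg^\sg$, where $\rg^\sg$ is the centralizer of $\sg$ in $\rg$. The map $X\mapsto\omega(X,\cdot)|_\rg$ is a cocycle on $\sg$ with values in $\rg^*$. By Whitehead's lemma there is a unique $\eta\in\ggo^*$, vanishing on $\sg\oplus\rg^\sg$, such that $\omega(X,U)=\eta([X,U])$ for $X\in\sg$, $U\in\rg$. By uniqueness $\eta$ is an invariant $1$-form, and $(\omega+d\eta)(\sg,\rg)=0$.

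We replace $\sg$ by $\psi(\sg)$, with $\psi$ as in Lemma \ref{moser}. Then $\omega(\sg,\rg)=0$, so $\kg=\Ker\omega$ splits. So does $\pg$, because $B(\sg,\rg)=0$. The last claim follows from $H^2(\sg)=0$ and the nondegeneracy of $B|_\sg$.
\end{proof}

The ideal $\sg\oplus(\rg\cap\pg)$ is unimodular and contains $\pg$, and passing to it changes neither a solution nor its maximal interval. We therefore assume from now on that
\begin{equation}\label{normal}
\kg\subset\sg,\qquad \pg=\pg_\sg\oplus\rg,\qquad \pg_\sg:=\pg\cap\sg=[\kg,\pg_\sg].
\end{equation}
If $\kg=0$, then $\ggo$ is solvable.

Let $\chi_j$ be the weights of $\rg$ on $\ggo_\CC$, listed with multiplicity and extended by zero on $\sg$. We call them roots. They are characters of $\ggo$ with common kernel $\sg+\ngo$. Set
$$
E=\operatorname{span}_\RR\{\Ima\chi_j\},\qquad e(\ggo)=\dim E,\qquad B^+=B+\sum_j(\Ima\chi_j)^2.
$$
The form $B^+$ is $\ad$-invariant and equals $\sum(\Rea\chi_j)^2$ on $\rg$. We define $\kappa=\kappa(\omega)$ to be the spectral radius of $\omega^{-1}B^+\in\End(\pg)$. For $\ggo$ solvable,
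\begin{equation}\label{iso}
\tr(\omega^{-1}B^+)^2=-\sum_{i,j}\omega^{-1}(\Rea\chi_i,\Rea\chi_j)^2,
\end{equation}
and $\kappa=0$ if and only if the $\Rea\chi_j$ span an isotropic subspace.

\begin{proposition}\label{coh}
Along a SCF-solution the following holds.
\begin{itemize}
\item[(i)] The eigenvalues $p_i$ of $P(0)$ are real, and zero if $\kg=0$. Those of $P(t)$ are $p_i/(1-2tp_i)$, and they are bounded in absolute value by $C\kappa(t)$.
\item[(ii)] $\omega(t)^n=\prod(1-2tp_i)^{1/2}\omega_0^n$. Hence $T_+\leq T^*$, where $T^*$ is the value claimed in Theorem \ref{main}.
\item[(iii)] $\kappa(s)\leq2\kappa(t)$ for $t/2\leq s\leq t$, and $\kappa(t)\leq C_0\max\{1,(T^*-t)^{-1}\}$, with $C_0$ depending on the solution. If $\kg=0$, then $\kappa$ is constant.
\end{itemize}
\end{proposition}

\begin{proof}
For $X\in\kg$, the map $\ad X$ commutes with $J$ while $J'$ anticommutes with $J$. So $\theta|_\kg$ is constant in time. It equals $B(Z,\cdot)$ for some $Z$ in the center of $\kg$ with $|Z|\leq C$. By \eqref{theta}, $p(t)$ differs from $\hat p=B(Z,\lb)$ by the differential of an invariant $1$-form. The same is then true of $\omega(t)$ and $\hat\omega(t)=\omega_0-2t\hat p$.

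By Lemma \ref{moser}, $\kappa(t)=\kappa(\hat\omega(t))$ and $(\omega(t)-2sp(t))^n=\hat\omega(t+s)^n$ for all $s$. Hence $P(t)$ has the same characteristic polynomial as $\hat\omega(t)^{-1}\hat p$.

Take $\sg$ and $\xi$ as in Lemma \ref{split} for $\omega_0$. Then $\hat\omega(t)$ is the sum of $\omega_0|_\rg$ and $B(\xi-2tZ,\lb)|_{\pg_\sg}$. The commuting maps $\ad\xi$ and $\ad Z$ have simultaneous eigenvalues $\im a_j\neq0$ and $\im b_j$ on $\pg_\sg$, with $a_j,b_j$ real. So the eigenvalues of $P(t)$ are $b_j/(a_j-2tb_j)$ together with zeros, and $\kappa(t)$ is the maximum of a constant and the numbers $|a_j-2tb_j|^{-1}$. All the claims follow.
\end{proof}

Let $\lambda=\lambda_\kg+\lambda_\pg$ be the bracket of $\ggo/\rg$ restricted to $\pg/\rg$. Using the quotient metric, define
$$
b^2=|\lambda_\kg|+|\lambda_\pg|^2,\qquad \Phi=\unc|DJ|^2+b^2.
$$
Both $\Phi$ and $\kappa$ scale like curvature. If $\kg=0$, then $b=0$ and $\Phi=-R$.

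\begin{lemma}\label{diss}
Along the SCF, $|P|\leq\sqrt2\,|Q|$, $R'=2\la Q,\Ric\ra$, and
$$
\Phi'\leq-|Q|^2+C(\Phi+\kappa)^2.
$$
\end{lemma}

\begin{proof}
We have $P^c=Q^c$ and $|P^c|^2-|P^{ac}|^2=\tr P^2\geq0$, which gives the first claim. The second is the usual variation formula, in which the divergence terms vanish. Since $(\tr P)'=2\tr P^2$, it follows from \eqref{QRic} that
$$
\unc(|DJ|^2)'=2\tr P^2-2|Q|^2+2\la Q,\nca\ra.
$$
Now use $\tr P^2\leq C\kappa^2$, $|\nca|\leq C\Phi$ and $(b^2)'\leq C|Q|b^2$.
\end{proof}

Let $\mg$ be the $g$-orthogonal complement of $\ngo$ in $\pg$, with orthonormal basis $\{X_i\}$. By \eqref{normal}, the sum $\pg/\ngo=\pg_\sg\oplus\rg/\ngo$ is orthogonal, so the bracket of $\ggo/\ngo$ is controlled by $b$. Taking the trace in \eqref{ricci} gives
\begin{equation}\label{scal}
R=R_0-\unc\big|[\mg,\mg]_\ngo\big|^2-\unc\big|[\ngo,\ngo]\big|^2-\sum_i|S(\ad X_i|_\ngo)|^2,\qquad |R_0|\leq Cb^2,
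\end{equation}
where the two middle terms are the norms of the indicated components of the bracket. If $\kg=0$, then $R_0=0$, and \eqref{scal} remains valid for any nilpotent ideal containing $[\ggo,\ggo]$ in place of $\ngo$.

\section{Filtrations}\label{sec-fil}

In this section $\kg=0$, and $\mu$ denotes the bracket of $\ggo$.

\begin{definition}
A symmetric operator $\phi\geq0$ is {\it admissible} if, in an orthonormal basis of eigenvectors with eigenvalues $\phi_i$,
$$
\mu_{ij}^k\neq0\quad\Longrightarrow\quad w_{ij}^k:=\phi_k-\phi_i-\phi_j\geq0.
$$
\end{definition}

In that case $\ad e_i$ is nilpotent whenever $\phi_i>0$, so \eqref{ricci} gives the well-known inequality
\begin{equation}\label{ricphi}
\la\Ric,\phi\ra=\unc\sum_{i,j,k}w_{ij}^k(\mu_{ij}^k)^2\geq0.
\end{equation}
The term $\nca$ in \eqref{QRic} has no sign. We control it by the following variant of Schur's inequality.

\begin{lemma}\label{schur}
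Let $\gamma_1,\gamma_2,\gamma_3\geq0$ have sum $s$, and let $x,y,z\in\CC$ have sum zero. Then
$$
4s\Rea(\gamma_1y\bar z+\gamma_2z\bar x+\gamma_3x\bar y)\leq|\gamma_1x+\gamma_2y+\gamma_3z|^2.
$$
The inequality is strict if $\gamma_1\gamma_2\gamma_3>0$ and $(x,y,z)\neq0$.
\end{lemma}

\begin{proof}
Put $z=-x-y$. The right side minus the left side is $F_{11}|x|^2+2F_{12}\Rea(x\bar y)+F_{22}|y|^2$, where
\begin{gather*}
F_{11}=4s\gamma_2+(\gamma_1-\gamma_3)^2,\qquad F_{22}=4s\gamma_1+(\gamma_2-\gamma_3)^2,\\
F_{12}=2s(\gamma_1+\gamma_2-\gamma_3)+(\gamma_1-\gamma_3)(\gamma_2-\gamma_3).
\end{gather*}
Expanding, we find that $F_{11}F_{22}-F_{12}^2=36s\gamma_1\gamma_2\gamma_3$.
\end{proof}

\begin{theorem}\label{key}
For any admissible $\phi$ on a unimodular almost-K\"ahler Lie algebra,
$$
\la Q,\phi\ra\geq\unm\la\Ric,\phi\ra\geq0.
$$
If $\la Q,\phi\ra=0$, then $\phi$ is a derivation and the restriction of $\tau$ to $(\Ker\phi^c)^\perp$ vanishes.
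\end{theorem}

\begin{proof}
Consider the $3$-form $\Psi(X,Y,W)=\sum_{cyc}g(\Lambda_{\phi X}Y,W)$. By \eqref{koszul},
$$
\Psi_{ijk}=-\unm\big(w_{ij}^k\mu_{ij}^k+w_{jk}^i\mu_{jk}^i+w_{ki}^j\mu_{ki}^j\big).
$$
Since $\phi\geq0$, the sum of any two of these three numbers $w$ is nonpositive. So at most one of the three terms is nonzero. Also $w_{ij}^k\leq\phi_i+\phi_j+\phi_k$. Omitting here and below the terms with zero denominator, whose numerators also vanish, we get from \eqref{ricphi}
\begin{equation}\label{psi1}
\sum_{i,j,k}\frac{\Psi_{ijk}^2}{\phi_i+\phi_j+\phi_k}\leq3\la\Ric,\phi\ra.
\end{equation}

Let $\{Z_a\}$ be a unitary basis of $\ggo^{1,0}$ with $\phi^cZ_a=\gamma_aZ_a$, and put $s_{abc}=\gamma_a+\gamma_b+\gamma_c$. For each triple write $(x,y,z)=(\tau_{abc},\tau_{bca},\tau_{cab})$, so that $x+y+z=0$. We have $\tau(X,Z_b,Z_c)=2\im\,g(\Lambda_XZ_b,Z_c)$ for all $X$, and this vanishes for $X\in\ggo^{0,1}$. Therefore
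$$
\gamma_ax+\gamma_by+\gamma_cz=2\im\,\Psi_{abc}.
$$
By \eqref{QRic}, averaging over cyclic permutations, and Lemma \ref{schur},
\begin{equation}\label{psi2}
\begin{split}
\la\nca,\phi\ra&=\unm\sum_{a,b,c}(\gamma_b+\gamma_c-\gamma_a)|\tau_{abc}|^2\\
&=-\tfrac13\sum_{a,b,c}\Rea(\gamma_ay\bar z+\gamma_bz\bar x+\gamma_cx\bar y)\geq-\tfrac16\Sigma,
\end{split}
\end{equation}
where $\Sigma=2\sum_{a,b,c}|\Psi_{abc}|^2/s_{abc}$.

Let $u$ be the real $3$-form of type $(3,0)+(0,3)$ with $u_{abc}=\Psi_{abc}/s_{abc}$, and $u_{abc}=0$ if $s_{abc}=0$. Then $\la\Psi,u\ra=\Sigma$. Acting as a derivation on $u$, the operator $\phi^{ac}$ produces a form of type $(2,1)+(1,2)$, which is orthogonal to $u$. Thus
$$
\sum_{i,j,k}(\phi_i+\phi_j+\phi_k)u_{ijk}^2=2\sum_{a,b,c}s_{abc}|u_{abc}|^2=\Sigma.
$$
The Cauchy-Schwarz inequality and \eqref{psi1} now give $\Sigma\leq3\la\Ric,\phi\ra$. Together with \eqref{QRic} and \eqref{psi2}, this proves the inequality.

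If $\la Q,\phi\ra=0$, then $\la\Ric,\phi\ra=0$, so $\phi$ is a derivation by \eqref{ricphi}. Moreover $\Psi=0$ and $\la\nca,\phi\ra=0$, so equality holds in Lemma \ref{schur} for each triple. Hence $\tau_{abc}=0$ whenever $\gamma_a\gamma_b\gamma_c>0$.
\end{proof}

Equality does occur on non-K\"ahler groups (see Example \ref{sol}). When $\kappa=0$, it forces a different estimate.

\begin{proposition}\label{equal}
Assume that $\kappa=0$, and that $\phi$ is admissible, its image contains $[\ggo,\ggo]$ and $\la Q,\phi\ra=0$. Then $P=0$ and $|R|\leq C_n|\Ric^{ac}|$, where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
The image $\ug$ of $\phi$ is a nilpotent ideal. Since $\phi$ is a derivation, $\ag=\Ker\phi$ is a subalgebra, and it is abelian because $[\ggo,\ggo]\subset\ug$. Put $\ag_0=\Ker\phi^c=\ag\cap J\ag$. Then $\wg=\ag_0^\perp$ contains $\ug$, so it is a $J$-invariant unimodular ideal.

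By Theorem \ref{key}, $\wg$ is K\"ahler. Its scalar curvature thus equals $\tr P_\wg=0$. By \eqref{scal}, $\ug$ is abelian and $\ad X$ is skew-symmetric for $X\in\ag\cap\wg$. It follows from \eqref{koszul} that, for $U\in\ug$, the map $\Lambda_U$ sends $\ag_0$ to $\wg$ and $\wg$ to $\ag_0$. Hence $\theta(U)=0$, and so $P=0$.

Write $A_X=\ad X$ and let $\{X_i\}$ be an orthonormal basis of $\ag_0$. By \eqref{ricci}, $\Ric=\mca-\sca$, where $\mca=\unm\sum[A_{X_i},A_{X_i}^t]$ is supported on $\wg$, and $\sca$ is supported on $\ag_0$, with $g(\sca X,X)=|S(A_X)|^2$. For $X\in\ag_0$ we have $\omega(X,[\ggo,\ggo])=0$, so $A_X$ is symplectic because $d\omega=0$. Thus $\mca$ is symmetric and symplectic, that is, $\mca=\mca^{ac}$. Consequently,
$$
|\Ric^{ac}|^2=|\mca|^2+|\sca^{ac}|^2.
$$

In some unitary basis of $\ggo_\CC$, each $A_X$ with $X\in\ag$ is the sum of $\Diag(\chi_j(X))$ and a strictly upper triangular matrix $N_X$. Pairing $\mca$ with $\Diag(1,2,\dots,2n)$ gives $\sum|N_{X_i}|^2\leq C_n|\mca|$. Since $|S(A_X)|^2=B^+(X,X)+\unm|N_X|^2$, we obtain $|\sca-B^+|\leq C_n|\mca|$. Finally, $\kappa=0$ implies $\tr(JB^+)^2=0$, that is, $|B^+|^2=2|(B^+)^{ac}|^2$. Therefore
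$$
|R|=\tr\sca\leq C_n(|\sca^{ac}|+|\mca|),
$$
which concludes the proof.
\end{proof}

We now recall the $\beta$-volume of \cite{BL1,BL2}. We need the following facts from \cite[Section 2]{L1}. A nonabelian nilpotent Lie algebra with bracket $\sigma$ has a basis, which we declare orthonormal, and a nonzero diagonal matrix $\beta$ with nondecreasing entries, such that:
\begin{itemize}
\item[(a)] $\beta^+=I+\beta/|\beta|^2$ is positive definite and admissible;
\item[(b)] all derivations preserve the sums of the eigenspaces of $\beta^+$ with eigenvalue $\geq a$, for every $a$;
\item[(c)] if $\sigma_0$ is the part of $\sigma$ with $w_{ij}^k=0$, then $0\notin\overline{H_\beta\cdot\sigma_0}$, where $H_\beta$ is the connected group whose Lie algebra consists of the matrices commuting with $\beta$ and orthogonal to it.
\end{itemize}

\begin{lemma}\label{beta}
Let $\ggo$ be solvable and nonabelian. There are ideals $\ggo=\ggo_0\supset\ggo_1=\ngo\supset\dots\supset\ggo_{r+1}=0$ and numbers $0=a_0<a_1<\dots<a_r$, $d>0$, with the following property. For every inner product $g$, the operator $\phi_g$ equal to $a_j$ on $\ggo_j\cap\ggo_{j+1}^\perp$ is admissible, and
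$$
v(g):=\prod_{j=0}^r\vol(g|_{\ggo_j/\ggo_{j+1}})^{a_j-1}\leq C|\mu|_g^d.
$$
Here volumes are taken relative to fixed bases.
\end{lemma}

\begin{proof}
The real and imaginary parts of the roots span $(\ggo/\ngo)^*$ and have norm at most $C|\mu|_g$. So the factor with $j=0$ is at most $C|\mu|_g^{\dim\ggo/\ngo}$. If $\ngo$ is abelian, we take $r=1$ and $a_1=1$.

Otherwise we take the flag and the eigenvalues of $\beta^+$ for $\sigma=\mu|_\ngo$. Admissibility follows from (a) and (b). The metric $g|_\ngo$ is the pull-back of the fixed one by a lower triangular matrix $h$ with positive diagonal. The block diagonal part of $h$ has the form $e^{s\beta}h_0$ with $h_0\in H_\beta$. The product of the factors with $j\geq1$ is then $e^s$, while by (c)
$$
|\sigma|_g=|h\cdot\sigma|\geq|e^{s\beta}h_0\cdot\sigma_0|\geq c\,e^{s|\beta|^2}.
$$
The lemma follows with $d=\dim\ggo/\ngo+|\beta|^{-2}$.
\end{proof}

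Since $\tr Q=\tr P=0$, Theorem \ref{key} shows that along the SCF,
\begin{equation}\label{mono}
(\log v)'=-\la Q,\phi_g\ra\leq0.
\end{equation}

\section{Limits of solutions}\label{sec-lim}

\begin{definition}
A {\it singularity model} is a SCF-solution on a unimodular solvable Lie algebra, defined for $t\in(-\infty,0]$, such that $\kappa=0$, $\Phi$ is bounded and $\Phi(0)>0$.
\end{definition}

\begin{proposition}\label{limit}
Let $(\omega_k(t),g_k(t))$, $t\in[-k,0]$, be SCF-solutions on a fixed pair satisfying \eqref{normal}. Assume that
$$
\Phi_k\leq2,\qquad \Phi_k(0)=1,\qquad \sup_t\kappa_k(t)\to0.
$$
Then there is a singularity model on a Lie algebra $\ggo_\infty$ with $e(\ggo_\infty)\leq e(\ggo)$. If equality holds, then the norm of the bracket of $\ggo$ with respect to $g_k(0)$ is bounded along a subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences freely. The symbols $O(1)$ and $o(1)$ refer to $k\to\infty$ and are uniform for $t$ in any fixed interval $[-L,0]$. By Lemma \ref{diss},
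\begin{equation}\label{L2}
\int_{-L}^0\big(|Q|^2+|P|^2+|\Ric|^2\big)\,dt=O(1).
\end{equation}
So the metrics $g_k(t)$ are uniformly equivalent to $g_k(0)$. Also $R=O(1)$, and \eqref{scal} implies the following:
\begin{itemize}
\item[($*$)] All components of the bracket are $O(1)$, except possibly the skew-symmetric parts of the maps $\ad X|_\ngo$, $X\in\mg$.
\end{itemize}
In particular, $\Rea\chi_j=O(1)$.

\medskip\noindent{\it Step 1: the modified bracket.}
Choose a subsequence for which the subspace $E_0=\{\alpha\in E:|\alpha|_{g_k(0)}\text{ is bounded}\}$ has maximal dimension, and write $E=E_0\oplus E_1$. Then $|\alpha|\to\infty$ for every nonzero $\alpha\in E_1$. Let $\alpha_j$ be the $E_1$-component of $\Ima\chi_j$.

Let $\hg$ be a Cartan subalgebra of $\rg^\sg$, so that $\hg+\ngo=\rg$. For $\alpha\in E_1$, let $\ggo^\alpha$ be the sum of the generalized weight spaces of $\hg$ in $\ggo_\CC$ whose weights $\chi_j$ have $\alpha_j=\alpha$. This is a grading of $\ggo_\CC$. Its real form is $\ggo=\ggo^0\oplus\vg$, where $\sg+\hg\subset\ggo^0$, and $\vg\subset\ngo$ collects the nonzero degrees. We write $\pg^\alpha$, $\ngo^\alpha$ for the graded pieces of $\pg$, $\ngo$.

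For $X\in\ggo$, let $\rho_X$ be the real derivation equal to $\im\alpha(X)$ on $\ggo^\alpha$. These derivations commute and take values in $\vg$, and $\rho$ vanishes on $\sg+\ngo$. Hence
$$
\nu(X,Y)=[X,Y]-\rho_XY+\rho_YX
$$
is a graded unimodular Lie bracket. It has the same Levi decomposition as $\lb$ and the same action of $\sg$, and its roots are $\chi_j-\im\alpha_j$. In particular it has the same form $B^+$.

For a tensor $u$ on $\pg$, put $\partial_Xu=\rho_X\cdot u$. Let $u_\alpha$ be the component of $u$ on which $\partial_X$ acts as $\im\alpha(X)$, and let $\bar u$ be the component of degree zero. Thus
$$
(\partial u)_\alpha=\im\alpha\otimes u_\alpha,\qquad \overline{\partial u}=0.
$$
Only finitely many degrees occur below.

\medskip\noindent{\it Step 2: a gauge.}
If $E_1=0$, this step is omitted. Otherwise, choose a $g_k(0)$-unit vector $X_k\in\rg/\ngo$ such that $|\alpha(X_k)|\geq c|\alpha|$ for each degree $\alpha$ that occurs. Let $X_k(t)\in\rg$ be its representative which is $g_k(t)$-orthogonal to $\ngo$. It centralizes $\kg$.

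Let $Y_0\in\hg$ also represent $X_k$. For large $k$, the map $\ad Y_0$ is invertible on $\vg$. By induction along the descending central series of $\ngo$, the map $(\xi,\eta)\mapsto e^{\ad\xi}(Y_0+\eta)$ is then a diffeomorphism from $\vg\times\ngo^0$ onto $Y_0+\ngo$. It commutes with the action of $\kg$. So there is a smooth curve $\vp(t)\in\exp\ad\ngo$, fixing $\kg$ pointwise, such that
$$
Y(t):=\vp(t)^{-1}X_k(t)\in\ggo^0.
$$
After multiplying $\vp$ on the right by a suitable curve in $\exp\ad\ngo^0$, we may assume that $\vp^{-1}\vp'=\ad\zeta$ with $\zeta(t)\in\vg$ centralizing $\kg$.

From now on, all quantities refer to $(\omega,g)=\vp^*(\omega_k,g_k)$. Statements \eqref{L2} and ($*$) are unaffected, and so is the metric on $\pg/\ngo$. We have
\begin{equation}\label{gauged}
\omega'=-2p-(\ad\zeta)\cdot\omega,\qquad g'=-2q-(\ad\zeta)\cdot g,\qquad g(Y,\ngo)=0.
\end{equation}
Differentiating the definition of $Y$ gives $Y'=-[\zeta,Y]+2(QY)_\ngo$. Since $Y'\in\ggo^0$, it follows that $[\zeta,Y]$ is the $\vg$-component of $2(QY)_\ngo$.

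\medskip\noindent{\it Step 3: bounds.}
Let $X\in\pg^0$ have norm $O(1)$. On a composition factor of the $\ggo$-module $\ngo_\CC$, the radical acts by a root $\chi_j$. So the eigenvalues of $\ad X$ there are $\chi_j(X)$ plus those of the $\sg$-component of $X$. The latter are $O(1)$, since weights of $\sg$ are fixed linear combinations of roots of $\sg$, and $b=O(1)$. Thus the eigenvalues of $\ad X$ on $\ngo^\alpha$ are $\im\alpha(X)+O(1)$.

By ($*$), the hermitian part of $\ad X|_{\ngo^\alpha}$ is $O(1)$. In a unitary basis making this map triangular, the entries off the diagonal are therefore $O(1)$. Hence
\begin{equation}\label{adX}
\ad X|_{\ngo^\alpha}=\im\alpha(X)I+O(1).
\end{equation}

Since $Y\in\mg$, the symmetric part of $\ad Y$ is $O(1)$ on all of $\pg$. The same argument gives $\ad Y|_{\pg^\alpha}=\im\alpha(Y)I+O(1)$ for every $\alpha$. So for unit vectors $U\in\pg^\alpha$, $W\in\pg^{\alpha'}$, the hermitian product satisfies $(\alpha-\alpha')(Y)\la U,W\ra=O(1)$. By the choice of $X_k$,
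\begin{equation}\label{dg}
\partial g=O(1),\qquad g=\bar g+o(1).
\end{equation}
In particular, the grading is asymptotically orthogonal.

We claim that $\nu=O(1)$. On $\ngo\times\ngo$ and $\kg\times\ggo$ this is ($*$), and on $\pg^0\times\ngo$ it is \eqref{adX}. For bounded $X,X'\in\pg^0$, we decompose according to $\pg=\mg\oplus\ngo$ and obtain
$$
\nu(X,X')=[X,X']=\rho_XX'_\ngo-\rho_{X'}X_\ngo+O(1).
$$
The left side lies in $\ggo^0$, while the two $\rho$-terms lie in $\vg$. This proves the claim.

Finally, $|\alpha||\zeta_\alpha|=O(|[\zeta,Y]|)=O(|Q|)$ for each $\alpha$. As $[\zeta,X]=\nu(\zeta,X)-\rho_X\zeta$, we get
\begin{equation}\label{zeta}
\ad\zeta=O(|Q|).
\end{equation}

\medskip\noindent{\it Step 4: the oscillation tends to zero.}
Substituting $[X,X']=\nu(X,X')+\rho_XX'-\rho_{X'}X$ in \eqref{koszul}, we find $\Lambda=\rho+\Gamma$ with $\Gamma=\Lambda^\nu+\Theta$. Here $\Lambda^\nu$ is the connection of $(\nu,g)$, and $\Theta$ vanishes on $\kg$ and satisfies
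$$
2g(\Theta_XX',W)=(\partial_Xg)(X',W)+(\partial_{X'}g)(X,W)-(\partial_Wg)(X,X').
$$
By Step 3, $\Gamma=O(1)$. The curvature of $g$ and the derivative of $J$ are
\begin{gather}
(\partial_X\Gamma)_{X'}-(\partial_{X'}\Gamma)_X+[\Gamma_X,\Gamma_{X'}]-\Gamma_{\nu(X,X')},\label{curv}\\
D_XJ=\partial_XJ+[\Gamma_X,J].\label{DJ}
\end{gather}
In particular $\partial J=O(1)$. Hence $J=\bar J+o(1)$ and $\omega=\bar\omega+o(1)$.

Let $\alpha\neq0$. By \eqref{dg}, replacing $g$ by $\bar g$ in the coefficients of $\Gamma$, while keeping $\partial g$, changes $\Gamma$ by $o(1)$. After this replacement $\Lambda^\nu$ has degree zero, and the part of degree $\alpha$ of $\Theta$ involves only $\im\alpha\otimes g_\alpha$. Contracting \eqref{curv} therefore gives
$$
2\Rc_\alpha=|\alpha|^2g_\alpha+(\tr g_\alpha)\,\alpha\otimes\alpha-\alpha\otimes g_\alpha(\alpha^\sharp,\cdot)-g_\alpha(\alpha^\sharp,\cdot)\otimes\alpha+o(|\alpha|).
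$$
This is the symbol of the Ricci tensor applied to $g_\alpha$. Its kernel consists of tensors of the form $\alpha\otimes\eta+\eta\otimes\alpha$, and such a tensor is zero if it annihilates a vector on which $\alpha$ is nonzero.

Now $g_\alpha(Y,\cdot)=0$ by \eqref{gauged}, the vector $Y$ is bounded, and $|\alpha(Y)|/|\alpha|$ is bounded away from zero. By compactness, $|\alpha|^2|g_\alpha|=O(|\Ric|)+o(|\alpha|)$. Therefore
\begin{equation}\label{dg2}
|\partial g|\leq o(1)(1+|\Ric|).
\end{equation}

Next we insert \eqref{DJ} in $D_{JX}J+JD_XJ=0$ and take the part of degree $\alpha\neq0$. For unit $X$ we get
$$
\alpha(JX)J_\alpha+\alpha(X)JJ_\alpha=o(1)+O(|\partial g|).
$$
Taking $X=J\alpha^\sharp/|\alpha|$, for which $\alpha(X)=0$, yields $|\alpha||J_\alpha|=o(1)+O(|\partial g|)$. By \eqref{L2} and \eqref{dg2}, we conclude that
\begin{equation}\label{osc}
\partial g\to0,\quad\partial J\to0\qquad\text{in }L^2([-L,0]).
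\end{equation}

\medskip\noindent{\it Step 5: the limit algebra.}
Choose linear maps $h_k$ of $\pg$ which commute with $\kg$, preserve the grading, $\ngo$ and $\rg$, and pull $\bar g(0)$ back to a fixed inner product. Extend them by the identity on $\kg$ and pull everything back by $h_k$. The brackets $\nu$ then subconverge to a unimodular Lie bracket $\nu_\infty$, for which $\kg\oplus\pg$ is a pair.

By \eqref{L2}, \eqref{gauged} and \eqref{zeta}, the curves $(\omega(t),g(t))$ are equicontinuous and stay in a compact set of compatible structures on each $[-L,0]$. So they subconverge locally uniformly to a curve $(\omega_\infty(t),g_\infty(t))$ of degree zero. The part of degree zero of the equation $d\omega=0$ says that $\bar\omega$ is closed for $\nu$. Hence $\omega_\infty$ is closed for $\nu_\infty$.

Let $\qg=[\kg,\pg]$. Since $\qg\subset\sg+\ngo$, the Killing form of $\nu$ agrees with $B^+$ on $\qg$. As $\kappa_k\to0$, the operator $\omega_\infty^{-1}B_\infty$ is nilpotent on $\qg$. Let $\sg_\infty$ be the Levi factor which Lemma \ref{split} provides for $(\nu_\infty,\omega_\infty(0))$. The space $\pg\cap\sg_\infty$ lies in $\qg$, and $\omega_\infty^{-1}B_\infty$ preserves it and is invertible on it. So this space is zero, and $\pg$ lies in the radical of $\nu_\infty$.

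It follows that $\qg$ lies in the nilradical of $\nu_\infty$, and
$$
B_\infty(\kg,\nu_\infty(\pg,\pg))=B_\infty(\qg,\pg)=0.
$$
Thus $\ggo_\infty:=(\pg,\nu_\infty)$ is a solvable unimodular ideal.

The roots of $\ggo_\infty$ vanish on $\qg$. A complement of $\qg$ in $\pg$ is the space of $\kg$-fixed vectors, which is contained in $\rg$. For such a vector $X$, the eigenvalues of $\ad_\nu X$ are the numbers $(\chi_j-\im\alpha_j)(h_kX)$. So the nonzero roots of $\ggo_\infty$ are the nonzero limits of the covectors $(\chi_j-\im\alpha_j)\circ h_k$. Applying \eqref{iso} on this complement, we see that $\kappa=0$ in the limit.

Linear relations among the imaginary parts persist, so $e(\ggo_\infty)\leq\dim E_0\leq e(\ggo)$. If $e(\ggo_\infty)=e(\ggo)$, then $E_1=0$ and $\nu=\lb$, which is bounded by Step 3.

\medskip\noindent{\it Step 6: the limit solution.}
By \eqref{osc} and \eqref{DJ}, $\Gamma$ and $DJ$ converge in $L^2([-L,0])$ to the connection and to the tensor $DJ$ of the limit. The first two terms of \eqref{curv} have no part of degree zero. So, by \eqref{QRic}, $\bar q$ converges in $L^1$ to the tensor $q$ of the limit.

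The covector $X\mapsto\tr J\rho_X$ vanishes on brackets. Thus, with $\theta_1(X)=-\unm\tr J\Gamma_X$,
$$
p(X,X')=\theta_1(\nu(X,X'))-(\partial_X\theta_1)(X')+(\partial_{X'}\theta_1)(X).
$$
Hence $\bar p$ converges in $L^1$ to the Chern-Ricci form of the limit.

The map $\ad\zeta$ has no part of degree zero. So the parts of degree zero of $(\ad\zeta)\cdot\omega$ and $(\ad\zeta)\cdot g$ involve only $\omega-\bar\omega$ and $g-\bar g$, and they are $o(1)|Q|$. Taking the part of degree zero of \eqref{gauged} and integrating, we conclude that $(\omega_\infty,g_\infty)$ solves the SCF on $\ggo_\infty$. Moreover $\unc|DJ_\infty|^2\leq2$.

By Lemma \ref{diss}, $\Phi_k\geq\unm$ on a fixed interval $[-\varepsilon,0]$. Therefore $\unc|DJ_\infty|^2+b_\infty^2\geq\unm$ at $t=0$, where $b_\infty$ is computed from $\nu_\infty$ modulo the subspace $\rg$. Suppose that $DJ_\infty(0)=0$. Then the scalar curvature vanishes, so the nilradical of $\ggo_\infty$ is abelian by \eqref{scal}. In particular $\nu_\infty(\qg,\qg)=0$. Since $\pg=\qg+\rg$ and $\rg$ is an ideal for $\nu_\infty$, this gives $b_\infty=0$, a contradiction. Hence the limit is a singularity model.
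\end{proof}

\section{Ancient solutions}\label{sec-anc}

\begin{theorem}\label{nomodel}
There are no singularity models.
\end{theorem}

\begin{proof}
Otherwise, choose one on a Lie algebra $\ggo$, with bracket $\mu$, for which $e(\ggo)$ is minimal. Since $\Phi'\leq C\Phi^2$ and $\Phi(0)>0$, we have $\Phi>0$ for all $t\leq0$. Pick $t_k\to-\infty$ such that $\Phi(t_k)\geq\unm\sup_{t\leq t_k}\Phi(t)$.

Proposition \ref{limit} applies to the solutions obtained by translating $t_k$ to $0$ and rescaling parabolically by $\Phi(t_k)$. By minimality we are in the case of equality, so along a subsequence
$$
|\mu|^2_{g(t_k)}\leq C\Phi(t_k).
$$
Lemma \ref{beta} and \eqref{mono} now give
$$
0<v(g(0))\leq v(g(t_k))\leq C\Phi(t_k)^{d/2}.
$$
Thus $\Phi(t_k)$ is bounded away from zero. Also, the monotone function $v(g(t))$ is bounded on $(-\infty,0]$, so
\begin{equation}\label{finite}
\int_{-\infty}^0\la Q,\phi_g\ra\,dt<\infty.
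\end{equation}

We pull back the translated solutions $(\omega(t_k+t),g(t_k+t))$, this time without rescaling, by linear maps which preserve the flag of Lemma \ref{beta} and take $g(t_k)$ to a fixed inner product. The brackets are bounded. By Lemma \ref{diss}, the solutions stay in compact sets on bounded time intervals. So a subsequence converges smoothly to an ancient solution with $R(0)<0$. The roots converge, so $\kappa=0$ in the limit.

For the limit, the operator $\phi_g$ defined by the same flag is admissible and its image contains the derived algebra. By \eqref{finite}, $\la Q,\phi_g\ra\equiv0$. Proposition \ref{equal} then gives $P\equiv0$ and
$$
R'=2|\Ric^{ac}|^2\geq cR^2.
$$
So $-1/R$ is positive on $(-\infty,0]$ and has derivative at least $c$, which is impossible.
\end{proof}

\section{Regularity}\label{sec-reg}

\begin{theorem}\label{estimate}
Every SCF-solution on a pair satisfying \eqref{normal} which comes from a homogeneous space obeys
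$$
\Phi+|\Rm|\leq C\Big(\kappa(t)+\frac1t\Big),\qquad\forall t\in(0,T_+).
$$
\end{theorem}

\begin{proof}
Suppose that the bound for $\Phi$ fails. Then there are solutions and times $t_k$ with $\Phi_k(t_k)\geq 4k(\kappa_k(t_k)+1/t_k)$. Let $s_k$ maximize $(s-t_k/2)\Phi_k(s)$ on $[t_k/2,t_k]$, and put $\ell_k=\Phi_k(s_k)$. Then
$$
\ell_k\geq\Phi_k(t_k),\qquad (s_k-t_k/2)\ell_k\geq2k.
$$
On $[s_k-k/\ell_k,s_k]$ we therefore have $\Phi_k\leq2\ell_k$ and, by Proposition \ref{coh}, $\kappa_k\leq2\kappa_k(t_k)\leq\ell_k/k$. After rescaling by $\ell_k$, Proposition \ref{limit} produces a singularity model. This contradicts Theorem \ref{nomodel}.

To bound the curvature, fix $t$ and put $\ell=\kappa(t)+1/t$ and $I=[t-\frac1{2\ell},t]$. On $I$ we have $\Phi+\kappa\leq C\ell$, so $\int_I|\Ric|^2\leq C\ell$ by Lemma \ref{diss} and \eqref{QRic}. The gap theorem \cite[Theorem 4]{BLS} states that $|\Rm|\leq C_n|\Ric|$ on every homogeneous space. Thus $f=(|\Rm|^2+\ell^2)^{1/2}$ satisfies $\int_If^2\leq C\ell$.

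We may integrate by parts, because invariant vector fields are divergence free. Since $\omega$ is harmonic, the Weitzenb\"ock formula gives $|D^*DJ|\leq C|\Rm|$. Commuting derivatives then gives
$$
|D^2J|^2\leq C\big(|\Rm|^2+|\Rm||DJ|^2\big)\leq Cf^2,
$$
and so $|D\nca|^2\leq Cf^3$. By \eqref{QRic}, the curvature evolves schematically by
$$
\Rm'=\Delta\Rm+\Rm*\Rm+\Rm*\nca+D^2\nca.
$$
Hence
$$
(|\Rm|^2)'\leq-2|D\Rm|^2+C|D\Rm||D\nca|+Cf^3\leq Cf^3.
$$
Therefore $(\log f)'\leq Cf$. As $\int_If\leq C$, we obtain $f(t)\leq C\min_If\leq C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coh}, $T_+\leq T^*$. If $T_+<T^*$, then $\kappa$ is bounded on $[0,T_+)$, and so is $\Phi$ by Theorem \ref{estimate}. Lemma \ref{diss} then gives $\int_0^{T_+}(|P|+|Q|)\,dt<\infty$. So $(\omega,g)$ converges to an almost-K\"ahler structure as $t\to T_+$, and the solution extends. This contradiction shows that $T_+=T^*$.

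The upper bounds for $|\Rm|$ follow from Theorem \ref{estimate} and Proposition \ref{coh}, (iii). If $T_+<\infty$, then
$$
\tr P=\sum_i\frac{p_i}{1-2tp_i}\geq\frac{c}{T_+-t}
$$
near $T_+$. This gives the remaining claims, since $\tr P=R+\unc|DJ|^2\leq C|\Rm|$ by the Weitzenb\"ock formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The automorphism group of the universal cover is a Lie group with compact isotropy. It contains $\pi_1(M)$ as a cocompact lattice, so it is unimodular. Apply Theorem \ref{main} to its identity component. By uniqueness for the ODE, the solution is invariant under the full group. It therefore descends to $M$, where it is the unique solution given by \cite{ST}.

This solution exists on $[0,T^*)$, so $[\omega(t)]\in\cca$ for $t<T^*$. If $T^*<\infty$, then $\int_M[\omega(T^*)]^n=0$. So this class is not in $\cca$ and the solution cannot be continued.
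\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Here all the $p_i$ vanish and $\kappa$ is constant. So the solution is immortal, and part (i) follows from \eqref{iso} and Theorem \ref{estimate}. If $\kappa>0$, then \eqref{scal} gives $-R\geq\tr_gB^+\geq c\kappa$, and $R$ is bounded by Theorem \ref{main}.
\end{proof}

\section{Examples}\label{sec-exa}

\begin{example}\label{sol}
On the product of two copies of the group $\mathrm{Sol}^3$, with brackets
$$
[e_1,e_3]=e_3,\quad[e_1,e_4]=-e_4,\quad[e_2,e_5]=e_5,\quad[e_2,e_6]=-e_6,
$$
take the canonical inner product and $\omega=e^1\wedge e^2+e^3\wedge e^4+e^5\wedge e^6$. Then $P=0$ and $\Ric=\Diag(-2,-2,0,0,0,0)$, so this is a non-K\"ahler fixed point of the SCF. The group has lattices, so case (ii) of Theorem \ref{groups} occurs on compact manifolds.
\end{example}

\begin{example}\label{shrink}
We use the construction of \cite{LW} which attaches an almost-K\"ahler Lie algebra to a left-symmetric algebra; the example studied there comes from the quaternions $\HH$. Let $\lambda=(1+\sqrt5)/2$ and consider on $\aca=\HH\oplus\HH$ the product and inner product
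\begin{gather*}
(x,u)\cdot(y,w)=(xy,\,uy+\lambda\Rea(x)w),\\
|(x,u)|^2=(\Rea x)^2+\tfrac13|\Ima x|^2+|u|^2.
\end{gather*}
Left multiplication satisfies $[L_X,L_Y]=L_{X\cdot Y-Y\cdot X}$. So $\ggo=\aca\ltimes\aca^*$, with $\aca^*$ abelian, $[X,Y]=X\cdot Y-Y\cdot X$ and $[X,\xi]=-\xi\circ L_X$, is a Lie algebra of dimension $16$. The orthogonal sum metric and $JX=X^\flat$, $X\in\aca$, define an almost-K\"ahler structure on it.

Let $e=(1,0)$. We have $\tr\ad(x,u)=-8\Rea x$, so the vector dual to $\tr\ad$ is $H=-8e$. By \cite[Section 10]{L2},
$$
p(X,Y)=\vartheta([X,Y]),\qquad 2\vartheta(X)=-\tr J\ad X+\tr\ad JX.
$$
This covector vanishes on $\aca$. For $\xi\in\aca^*$ and an orthonormal basis $\{X_a\}$ of $\aca$,
$$
2\vartheta(\xi)=\xi\Big(\sum_aX_a\cdot X_a\Big)+8\xi(e)=(1-9+8)\xi(e)=0.
$$
Thus $P=0$.

The maps $(x,u)\mapsto(axa^{-1},a'ua^{-1})$, for unit quaternions $a,a'$, and the map $-I$ on $\aca^*$ induce isometric automorphisms of $\ggo$. Under them, the subspaces $\RR e$, $\Ima\HH\oplus0$, $0\oplus\HH$ and their images under $J$ are irreducible and pairwise inequivalent. So $\Ric$ is a scalar on each of them. By \cite[7.38]{Be},
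$$
\Rc(X,X)=-|S(\ad X)|^2+\unc\sum_{i,j}g([e_i,e_j],X)^2-g([H,X],X).
$$
Let $X_1$ be a unit vector in $\Ima\HH\oplus0$. Using $\lambda^2+(\lambda-1)^2=3$, the three terms give
$$
\begin{array}{ll}
\Rc(e,e)=-16+0+0=-16, & \quad\Rc(Je,Je)=-14+4-8=-18,\\[2pt]
\Rc(X_1,X_1)=-2+6+0=4, & \quad\Rc(JX_1,JX_1)=-4+14-8=2.
\end{array}
$$
Hence, for some $r\in\RR$, the operator $\Ric^{ac}$ equals $1,r,-1,-r$ on $\HH\oplus0$, $0\oplus\HH$ and their respective images under $J$.

Brackets with $\HH\oplus0$ preserve these four spaces, and the only other nonzero bracket is $[0\oplus\HH,J(0\oplus\HH)]\subset J(\HH\oplus0)$. So $P+\Ric^{ac}-I$ is a derivation. By \cite[Section 7]{L2}, the structure is a shrinking soliton with $T_+=\unm$. Along this solution $p\equiv0$ and $\omega(t)\equiv\omega_0$. Theorem \ref{main} therefore fails without unimodularity.
\end{example}

\begin{thebibliography}{MMM}

\bibitem[AD]{AD} {\sc V. Apostolov, T. Dr\u aghici}, The curvature and the integrability of almost-K\"ahler manifolds: a survey, {\it Fields Inst. Commun.} {\bf 35} (2003), 25--53.

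\bibitem[BGZ]{BGZ} {\sc O. Baues, W. Globke, A. Zeghib}, Rigidity of pseudo-Hermitian homogeneous spaces of finite volume, arXiv:2006.05780.

\bibitem[Be]{Be} {\sc A. Besse}, {\it Einstein manifolds}, Springer, 1987.

\bibitem[BL1]{BL1} {\sc C. B\"ohm, R. Lafuente}, Immortal homogeneous Ricci flows, {\it Invent. Math.} {\bf 212} (2018), 461--529.

\bibitem[BL2]{BL2} {\sc C. B\"ohm, R. Lafuente}, Non-compact Einstein manifolds with symmetry, arXiv:2107.04210.

\bibitem[BLS]{BLS} {\sc C. B\"ohm, R. Lafuente, M. Simon}, Optimal curvature estimates for homogeneous Ricci flows, {\it Int. Math. Res. Not.} (2019); arXiv:1604.02625.

\bibitem[C]{Chu} {\sc B.-Y. Chu}, Symplectic homogeneous spaces, {\it Trans. Amer. Math. Soc.} {\bf 197} (1974), 145--159.

\bibitem[FLS]{FLS} {\sc E. Fusi, R. Lafuente, J. Stanfield}, The homogeneous generalized Ricci flow, arXiv:2404.15749.

\bibitem[GW]{GW} {\sc C. Gordon, E. Wilson}, Isometry groups of Riemannian solvmanifolds, {\it Trans. Amer. Math. Soc.} {\bf 307} (1988), 245--269.

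\bibitem[Lf]{Lf} {\sc R. Lafuente}, Scalar curvature behavior of homogeneous Ricci flows, arXiv:1212.6558.

\bibitem[L1]{L1} {\sc J. Lauret}, Einstein solvmanifolds are standard, {\it Ann. of Math.} {\bf 172} (2010), 1859--1877.

\bibitem[L2]{L2} {\sc J. Lauret}, Curvature flows for almost-hermitian Lie groups, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 7453--7480.

\bibitem[L3]{L3} {\sc J. Lauret}, Geometric flows and their solitons on homogeneous spaces, arXiv:1507.08163.

\bibitem[LW]{LW} {\sc J. Lauret, C. Will}, On the symplectic curvature flow for locally homogeneous manifolds, arXiv:1405.6065.

\bibitem[M]{Mo} {\sc G. D. Mostow}, Fully reducible subgroups of algebraic groups, {\it Amer. J. Math.} {\bf 78} (1956), 200--221.

\bibitem[P]{Pk} {\sc J. Pook}, Homogeneous and locally homogeneous solutions to symplectic curvature flow, arXiv:1202.1427.

\bibitem[ST]{ST} {\sc J. Streets, G. Tian}, Symplectic curvature flow, {\it J. Reine Angew. Math.} {\bf 696} (2014), 143--185.

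\bibitem[TZ]{TZ} {\sc G. Tian, Z. Zhang}, On the K\"ahler-Ricci flow on projective manifolds of general type, {\it Chinese Ann. Math. Ser. B} {\bf 27} (2006), 179--192.

\end{thebibliography}

\end{document}
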